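\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\umod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gldim}{\operatorname{gldim}}
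\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathsf{G}}

\begin{document}

\title[Mixed cluster tilting and fractionally Calabi-Yau algebras]{Mixed cluster tilting over self-injective algebras\\ and fractionally Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Iyama and Marczinzik asked whether the trivial extension of every twisted fractionally Calabi-Yau algebra of finite global dimension has a mixed cluster tilting module. We show that the answer is no. The algebra $KA_2\otimes_KKA_6$ is a counterexample, and so are infinitely many triangular matrix algebras over any ring-indecomposable non-simple fractionally Calabi-Yau algebra of finite global dimension.
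The proof rests on two general results. First, a mixed cluster tilting module over a ring-indecomposable self-injective algebra is governed by a single rational number $d$. If $d$ is an integer, then taking syzygies of its summands produces a $d$-cluster tilting module with a derived equivalent endomorphism algebra. If $d<2$, then the algebra is representation-finite.
Second, a mixed cluster tilting module over a trivial extension forces products in twisted Hochschild cohomology to vanish.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Higher Auslander-Reiten theory studies an algebra $B$ through a $d$-cluster tilting module $M$. By Iyama's higher Auslander correspondence \cite{I}, the endomorphism algebras of such modules are the algebras $\Gamma$ with $\gldim\Gamma\le d+1\le\domdim\Gamma$. Deciding which algebras have a cluster tilting module is a basic problem, and the known results for self-injective algebras show that such modules are rare. Erdmann and Holm \cite{EH} proved that their existence forces complexity at most one. Darp\"o and Kringeland \cite{DK} found that the trivial extension of a Dynkin path algebra has a $d$-cluster tilting module with $d\ge2$ only in types $A_n$ and $D_4$.

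Chan, Iyama and Marczinzik \cite{CIM1} obtained a more flexible notion by allowing $d$ to vary. In a \emph{mixed cluster tilting module} $M$, each indecomposable non-projective summand $X$ has its own integer $\ell_X\ge1$ (see Definition \ref{def mixed}). The endomorphism algebras of these modules are the \emph{dominant Auslander-regular algebras} of dominant dimension at least two. For a ring-indecomposable algebra $A$ of finite global dimension with trivial extension $T(A)$, they proved the implications
\[
\begin{array}{c}A\text{ is higher}\\ \text{representation-finite}\end{array}
\Longrightarrow
\begin{array}{c}T(A)\text{ has a mixed}\\ \text{cluster tilting module}\end{array}
\Longrightarrow
\begin{array}{c}A\text{ is twisted}\\ \text{fractionally Calabi-Yau,}\end{array}
\]
the second by means of \cite{CDIM}. They asked whether the second implication can be reversed \cite[Question 4.9]{CIM1}. Their later result that every twisted fractionally Calabi-Yau algebra of finite global dimension has higher representation-finite replicated algebras \cite{CIM2} points in this direction.

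\medskip
We answer this question in the negative. Our algebras are wild, so one cannot inspect their modules one by one, and their trivial extensions have complexity one, so the Erdmann-Holm obstruction does not apply. We therefore begin with the structure of an arbitrary mixed cluster tilting module $M$ over a self-injective algebra. We call the arithmetic mean of the numbers $\ell_X$ the \emph{order} of $M$. Our first result says that $M$ behaves like a $d$-cluster tilting module for this rational number $d$.

\begin{theorem}[Theorems \ref{balance} and \ref{small order}]\label{intro 1}
Let $B$ be a ring-indecomposable non-simple self-injective algebra with a mixed cluster tilting module $M$ of order $d$. Let $X_1,\dots,X_r$ be the indecomposable non-projective summands of $M$.
\begin{enumerate}[\rm(1)]
\item There are integers $n_i$ such that $M'=B\oplus\bigoplus_i\Omega^{n_i}X_i$ is mixed cluster tilting and all its numbers $\ell_X$ lie in $\{\lfloor d\rfloor,\lceil d\rceil\}$. The algebras $\End_B(M)$ and $\End_B(M')$ are derived equivalent.
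\item If $d$ is an integer, then $M'$ is $d$-cluster tilting. In particular, $\End_B(M)$ is then derived equivalent to a higher Auslander algebra.
\item If $d<2$, then $B$ is representation-finite.
\end{enumerate}
\end{theorem}

Part (1) is analogous to a theorem of Iyama, Kimura and Ueyama \cite[Theorem 1.4]{IKU}, who bring the Gorenstein parameters of an Artin-Schelter Gorenstein algebra close to their average by a graded Morita equivalence. The derived equivalences come from a theorem of Hu and Xi \cite{HX}.

Our second result is an obstruction to the existence of mixed cluster tilting modules. Write $\omega^k$ for the $k$-th derived tensor power of the bimodule $\omega=DA$. Morphisms $A\to\omega^k[i]$ in the derived category of bimodules are Hochschild cohomology classes with coefficients in $\omega^k$, and they are multiplied by taking tensor products.

\begin{theorem}[Theorem \ref{obstruction}]\label{intro 2}
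Let $A$ be a ring-indecomposable algebra of finite global dimension such that $T(A)$ has a mixed cluster tilting module of order $d>1$. For $1\le j\le r$, take $\theta_j:A\to\omega^{k_j}[i_j]$ and a number $t_j<d$ in $i_j-k_j+(d+1)\Z$. If $t_1+\dots+t_r>d$, then $\theta_1\cdots\theta_r=0$.
\end{theorem}

This applies in particular to ordinary $d$-cluster tilting modules. For path algebras of type $A_n$ it excludes exactly the pairs $(n,d)$ which are absent from the list in \cite{DK}, see Example \ref{type A}. As in the work of Darp\"o and Iyama \cite{DI}, we pass from $T(A)$ to the derived category of $A$. We then use a truncated dg endomorphism category, a version with rational cut-offs of a construction familiar from cluster tilting theory, see for example \cite{KY}.

Combining the two theorems gives our main result. For $a\ge3$, let $H_a=KA_{a-1}$ be the path algebra of the linearly oriented quiver with $a-1$ vertices.

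\begin{theorem}[Theorem \ref{main}]\label{intro 3}
Let $K$ be an algebraically closed field of any characteristic.
\begin{enumerate}[\rm(1)]
\item Let $C$ be a ring-indecomposable non-simple $\frac m\ell$-Calabi-Yau algebra of finite global dimension. If $a>m+2\ell$ is coprime to $\ell$, then $C\otimes_KH_a$ is fractionally Calabi-Yau of finite global dimension, and its trivial extension has no mixed cluster tilting module.
\item Let $A=H_{a_1}\otimes_K\dots\otimes_KH_{a_r}$, where $r\ge2$ and $3\le a_1<\dots<a_r$ are pairwise coprime. Then $T(A)$ has a mixed cluster tilting module if and only if $(a_1,\dots,a_r)$ is $(3,4)$ or $(3,5)$.
\end{enumerate}
\end{theorem}

For instance, the question fails for the commutative ladder $KA_2\otimes_KKA_6$, which has twelve simple modules and global dimension two. An arithmetic hypothesis on $a$ is needed in (1): when $\ell$ divides $a$, a mixed cluster tilting module exists, as a consequence of \cite{CIM1,CIM2}, see Remark \ref{divisible}.

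\section{Preliminaries}
Algebras are finite dimensional over an algebraically closed field $K$. Modules over them are finitely generated right modules, and $D=\Hom_K(-,K)$. We write $\ind N$ for the set of isomorphism classes of indecomposable summands of $N$, and $|N|$ for its cardinality. Our references are \cite{ARS,Ha} for representation theory and \cite{Ke} for dg categories.

Let $B$ be a self-injective algebra. Its stable category $\umod B$ is triangulated with suspension $[1]=\Omega^{-1}$ and Serre functor $\Se=\tau[1]$. Thus $\tau\Omega^{\ell-1}=\Se[-\ell]$, and the definitions in \cite[3.1, 3.6]{CIM1} take the following form.

\begin{definition}\label{def mixed}
Let $M=B\oplus N$, where $N$ has no non-zero projective summand. Then $M$ is \emph{mixed precluster tilting} if for each $X\in\ind N$ there is an integer $\ell_X\ge1$ such that
\begin{equation}\label{left gap}
\rho X:=\Se X[-\ell_X]\in\ind N\quad\text{and}\quad\uHom_B(X,N[i])=0\ \text{ for }1\le i<\ell_X.
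\end{equation}
It is \emph{mixed cluster tilting} if, in addition,
\begin{equation}\label{maximal}
\add M=\{Z\in\mod B\mid\Ext^i_B(X,Z)=0\text{ for all }X\in\ind N\text{ and }1\le i<\ell_X\}.
\end{equation}
\end{definition}

Since $\uHom_B(X,\Se X)\ne0$, the number $\ell_X$ is unique. By Serre duality, it also satisfies
\begin{equation}\label{right gap}
\ell_X=\min\{i\ge1\mid\uHom_B(N,\rho X[i])\ne0\}.
\end{equation}
Hence $\rho X$ determines $\ell_X$ and $X$, so $\rho$ is a permutation of $\ind N$.

\begin{proposition}\cite{CIM1}\label{CIM facts}
Let $M=B\oplus N$ be mixed precluster tilting with $N\neq0$, and let $\Gamma=\End_B(M)$. Then $M$ is mixed cluster tilting if and only if $\gldim\Gamma<\infty$. In this case $\gldim\Gamma=1+\max\ell_X$ and $\domdim\Gamma=1+\min\ell_X$. Moreover, for $X\in\ind N$, the simple top $S$ of $\Hom_B(M,X)$ has projective dimension $\ell_X+1$.
\end{proposition}

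\begin{proof}
The statements on $\Gamma$ are \cite[Proposition 3.4, Corollary 3.8]{CIM1}. By \cite[Propositions 2.2, 3.4]{CIM1}, the injective hull of $S$ occurs in the minimal injective coresolution of $\Gamma$ in degree $\ell_X+1$ and in no other degree. Since $\pdim S$ is finite, it equals $\max\{i\mid\Ext^i_\Gamma(S,\Gamma)\ne0\}=\ell_X+1$.
\end{proof}

We use the next result to compare endomorphism algebras. Recall that derived equivalences preserve finiteness of the global dimension.

\begin{proposition}\cite{HX}\label{HuXi}
Let $V$ be a module and let $0\to X\xrightarrow{f}V'\xrightarrow{g}Y\to0$ be an exact sequence in which $f$ is a left and $g$ is a right $(\add V)$-approximation. Then $\End(V\oplus X)$ and $\End(V\oplus Y)$ are derived equivalent.
\end{proposition}

The following fact is well known, compare \cite{KMV}. We give an argument which works in every characteristic.

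\begin{lemma}\label{gradable}
An indecomposable module $X$ over a $\Z$-graded algebra $B$ with $\Ext^1_B(X,X)=0$ admits a grading.
\end{lemma}

\begin{proof}
The grading defines an action of $K^\times$ on $B$, and hence on the variety of $B$-modules of dimension $\dim_KX$. The orbit of $X$ under base change is open by Voigt's lemma. There are only finitely many open orbits, so the connected group $K^\times$ preserves each of them. Thus the algebraic group
\[\{(g,\lambda)\in\mathrm{GL}(X)\times K^\times\mid g(xb)=\lambda^ig(x)b\text{ for all }x\in X,\ b\in B_i\}\]
maps onto $K^\times$, and so does a maximal torus of it. Choose a cocharacter of this torus whose second component is $\lambda\mapsto\lambda^c$ with $c\ge1$. Its weight spaces in $X$ satisfy $X_jB_i\subset X_{j+ci}$. As $X$ is indecomposable, all weights are congruent modulo $c$, and renumbering them gives a grading.
\end{proof}

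Now let $A$ be an algebra of finite global dimension. The enveloping algebra $A^e$ also has finite global dimension. For objects of $\Db(\mod A^e)$, an unadorned $\otimes$ is the derived tensor product over $A$. The bimodule $\omega=\omega_A=DA$ is invertible for $\otimes$, and $\nu=-\otimes^{\mathbf L}_A\omega$ is the Serre functor of $\Db(\mod A)$. We call $A$ \emph{$\frac m\ell$-Calabi-Yau}, where $\ell\ge1$, if $\omega^\ell\simeq A[m]$ in $\Db(\mod A^e)$, or equivalently $\nu^\ell\simeq[m]$. Here the fraction records the pair $(m,\ell)$. The rational number $m/\ell$ is a derived invariant, and it is additive under $\otimes_K$. If only $\nu^\ell A\simeq A[m]$ in $\Db(\mod A)$ is required, then $A$ is called \emph{twisted} $\frac m\ell$-Calabi-Yau \cite{HI}.

\begin{lemma}\label{positive}
If $A$ is twisted $\frac m\ell$-Calabi-Yau and not semisimple, then $m\ge1$ and $\ell\ge2$.
\end{lemma}

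\begin{proof}
The complex $\nu^{\ell-1}A\simeq\mathbf{R}\!\Hom_A(DA,A)[m]$ has no cohomology in positive degrees. Hence $m\ge\pdim DA\ge1$. If $\ell=1$, then $DA\simeq A[m]$ would give $m=0$.
\end{proof}

The \emph{product} of morphisms $\theta:A\to G$ and $\theta':A\to G'$ in $\Db(\mod A^e)$ is $\theta\theta':=\theta\otimes\theta':A\to G\otimes G'$. It is non-degenerate in the following sense.

\begin{lemma}\label{Frobenius}
If $G$ is invertible and $\theta:A\to G$ is non-zero, then there is $\theta':A\to G^{-1}\otimes\omega^2$ with $\theta\theta'\ne0$.
\end{lemma}

\begin{proof}
The Serre functor of $\Db(\mod A^e)$ is $\omega\otimes-\otimes\omega$. So there is $\psi:G\to\omega^2$ with $\psi\circ\theta\ne0$. Since $G\otimes-$ is an equivalence, we can write $\psi=1_G\otimes\theta'$, and then $\psi\circ\theta=\theta\otimes\theta'$.
\end{proof}

Finally, the trivial extension $T(A)=A\oplus DA$ is a symmetric algebra, graded with $A$ in degree $0$ and $DA$ in degree $1$. Happel's triangle equivalence $\umod^{\Z}T(A)\simeq\Db(\mod A)$ identifies the degree shift $(1)$ with $\nu[1]$, see \cite{Ha} and \cite[Section 2]{CDIM}. By \cite{AHR,Ha}, for ring-indecomposable $A$, the algebra $T(A)$ is representation-finite if and only if $A$ is derived equivalent to the path algebra of a Dynkin quiver. Such a path algebra is $\frac{h-2}{h}$-Calabi-Yau, where $h$ is the Coxeter number. Consequently,
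\begin{equation}\label{rep infinite}
\text{if $A$ is $\tfrac m\ell$-Calabi-Yau with $m\ge\ell$, then $T(A)$ is representation-infinite.}
\end{equation}

\section{The order of a mixed cluster tilting module and basic properties}
In this section, $B$ is a ring-indecomposable non-simple self-injective algebra, and $M=B\oplus N$ is a mixed cluster tilting module as in Definition \ref{def mixed}. Note that $N\ne0$ by \eqref{maximal}.

\subsection{Phase functions}
\begin{definition}\label{def phase}
The \emph{order} of $M$ is the rational number $d=\frac1{|N|}\sum_{X\in\ind N}\ell_X\ge1$. A \emph{phase function} for $M$ is a map $\phi:\ind N\to\Q$ with the following properties for all $X,Y\in\ind N$.
\begin{enumerate}[\rm(a)]
\item $\phi(\rho X)+\ell_X=\phi(X)+d$.
\item Suppose that $\uHom_B(X,Y[n])\ne0$, and put $e=n+\phi(Y)-\phi(X)$. If $n\le0$, then $e\le0$. If $n\ge1$, then $e\ge d$.
\end{enumerate}
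\end{definition}

One should regard $e$ as a corrected degree. Condition (b) then says that $N$ has no self-extensions in corrected degrees strictly between $0$ and $d$.

\begin{proposition}\label{phase}
There is a phase function for $M$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of triples $(X,Y,n)$ with $X,Y\in\ind N$, $n\le0$ and $\uHom_B(X,Y[n])\ne0$. Choose $p\ge1$ with $\rho^p=1$, and put
\[s_k(X)=\sum_{i=0}^{k-1}\ell_{\rho^iX}\quad\text{and}\quad d_X=\frac{s_p(X)}p.\]

(i) We show that $\sigma(X,Y,n)=(\rho X,\rho Y,n+\ell_Y-\ell_X)$ defines a bijection of $\Sigma$. Put $n'=n+\ell_Y-\ell_X$. The Serre functor gives $\uHom_B(X,Y[n])\simeq\uHom_B(\rho X,\rho Y[n'])$. Assume that these spaces are non-zero. If $n\le0$, then $n'<\ell_Y$, so $n'\le0$ by \eqref{right gap}. If $n'\le0$, then $n<\ell_X$, so $n\le0$ by \eqref{left gap}.

(ii) We show that $d_X=d$ for all $X$. For $(X,Y,n)\in\Sigma$, the triples
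\[\sigma^{kp}(X,Y,n)=(X,Y,n+kp(d_Y-d_X))\]
lie in $\Sigma$ for all $k\in\Z$. Hence $d_X=d_Y$. If instead $\uHom_B(X,Y[n])\ne0$ with $n\ge1$, then $n\ge\ell_X$, and Serre duality gives
\begin{equation}\label{dual triple}
(Y,\rho X,\ell_X-n)\in\Sigma.
\end{equation}
Again $d_Y=d_{\rho X}=d_X$.

As $\End_B(M)$ has finite global dimension, every $B$-module has a finite resolution by modules in $\add M$. So $N$ generates $\umod B$. It follows that $\umod B$ is the product of the mutually orthogonal thick subcategories generated by the fibres of $X\mapsto d_X$. Each simple $B$-module lies in one of these factors. The quiver of $B$ is connected, so all simple modules lie in the same factor. Since they generate $\umod B$, there is only one factor. Thus all $\rho$-orbits have the same mean $d_X$, which must be $d$.

(iii) Define $\phi(X)=\frac1p\sum_{k=0}^{p-1}s_k(X)$. Condition (a) follows from $s_k(\rho X)=s_{k+1}(X)-\ell_X$ and (ii). If $(X,Y,n)\in\Sigma$, then $n+s_k(Y)-s_k(X)\le0$ for all $k\ge0$ by (i). Averaging over $0\le k<p$ gives (b) for $n\le0$. For $n\ge1$, apply this to the triple \eqref{dual triple} and use (a):
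\[0\ge\ell_X-n+\phi(\rho X)-\phi(Y)=d-e.\qedhere\]
\end{proof}

\subsection{Relation with ordinary cluster tilting}
Fix a phase function $\phi$. For $s\in\Q$ and $X\in\ind N$, there is a unique integer $n_X$ such that $\phi(X)+n_X\in[s,s+1)$. We put
\[N_s=\bigoplus_{X\in\ind N}X[n_X]\quad\text{and}\quad M_s=B\oplus N_s.\]

\begin{theorem}\label{balance}
The following hold for each $s\in\Q$.
\begin{enumerate}[\rm(1)]
\item The modules $X[n_X]$ are pairwise non-isomorphic, and $M_s$ is mixed cluster tilting of order $d$ with phase function $X[n_X]\mapsto\phi(X)+n_X$.
\item The number attached to the summand $X[n_X]$ of $M_s$ is $\lfloor\phi(X)+n_X-s+d\rfloor$, which lies in $\{\lfloor d\rfloor,\lceil d\rceil\}$. In particular, $M_s$ is $d$-cluster tilting if $d$ is an integer.
\item The algebras $\End_B(M)$ and $\End_B(M_s)$ are derived equivalent.
\end{enumerate}
\end{theorem}

We pass from $M$ to $M_s$ by repeating one elementary step.

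\begin{lemma}\label{step}
Write $N=N'\oplus N''$, where $\ind N''$ is the set on which $\phi$ attains its maximum. Put $\epsilon_X=0$ for $X\in\ind N'$ and $\epsilon_X=1$ for $X\in\ind N''$. Then the modules $X^*=X[-\epsilon_X]$ are pairwise non-isomorphic, and $M^*=B\oplus N'\oplus\Omega N''$ is mixed cluster tilting of order $d$ with phase function $\phi^*(X^*)=\phi(X)-\epsilon_X$. Moreover, $\End_B(M)$ and $\End_B(M^*)$ are derived equivalent.
\end{lemma}

\begin{proof}
Condition (b) and $d\ge1$ give
\begin{equation}\label{two vanishings}
\uHom_B(N',N'')=0\quad\text{and}\quad\uHom_B(N'',N'[1])=0.
\end{equation}
By the second equality, $N'$ and $\Omega N''$ have no common summand. We have
\[\uHom_B(X^*,Y^*[n])=\uHom_B(X,Y[n+\epsilon_X-\epsilon_Y]),\]
and the two sides have the same corrected degree. If this space is non-zero, then \eqref{two vanishings} shows that $n\le0$ holds if and only if $n+\epsilon_X-\epsilon_Y\le0$. So $\phi^*$ satisfies (b).

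Put $\ell=\ell_X-\epsilon_X+\epsilon_{\rho X}$. Then $\Se X^*=(\rho X)^*[\ell]$ and $\phi^*((\rho X)^*)+\ell=\phi^*(X^*)+d$. The non-zero space $\uHom_B(X^*,(\rho X)^*[\ell])$ has corrected degree $d>0$, so $\ell\ge1$. Suppose that $\uHom_B(X^*,Y^*[i])\ne0$ with $1\le i<\ell$. Then its Serre dual $\uHom_B(Y^*,(\rho X)^*[\ell-i])$ is non-zero too. By (b), both have corrected degree at least $d$, but their corrected degrees add up to $d$. This contradiction shows that $M^*$ is mixed precluster tilting and that $\phi^*$ satisfies (a). Summing (a) over all $X$ shows that the new numbers $\ell$ have mean $d$.

Finally, by \eqref{two vanishings}, the projective cover sequence $0\to\Omega N''\to P\to N''\to0$ satisfies the hypothesis of Proposition \ref{HuXi} for $V=B\oplus N'$. So $\End_B(M^*)$ is derived equivalent to $\End_B(M)$ and has finite global dimension. By Proposition \ref{CIM facts}, $M^*$ is mixed cluster tilting.
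\end{proof}

\begin{proof}[Proof of Theorem \ref{balance}]
For each $k$, the module $B\oplus N[k]$ is mixed cluster tilting with phase function $X[k]\mapsto\phi(X)+k$. Its endomorphism algebra is derived equivalent to $\End_B(M)$ by Proposition \ref{HuXi} with $V=B$. So we may assume that all phases are at least $s$. Apply Lemma \ref{step} as long as the largest phase is at least $s+1$. All phases remain at least $s$, and after finitely many steps we arrive at $M_s$. This proves (1) and (3).

All phases of $M_s$ lie in $[s,s+1)$, so the formula in (2) follows from (a). If $d$ is an integer, then all these numbers equal $d$. Thus $\End_B(M_s)$ has global and dominant dimension $d+1$, and $M_s$ is $d$-cluster tilting by \cite{I}.
\end{proof}

The freedom to choose $s$ has the following consequence.

\begin{theorem}\label{small order}
If $d<2$, then $B$ is representation-finite.
\end{theorem}

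\begin{proof}
Let $\mathcal X$ be the set of modules $X[n]$ with $X\in\ind N$ and $n\in\Z$. It is stable under $\tau^{\pm1}$, since $\tau X=\rho X[\ell_X-1]$. Given $Y=X[n]$ in $\mathcal X$, take $s=\phi(X)+n$. Then $Y$ is a summand of $M_s$, and its number is $\lfloor d\rfloor=1$. Hence $\tau Y\in\add M_s$. By \eqref{maximal}, $\add M_s$ is closed under extensions, so it contains the middle term of the almost split sequence ending in $Y$.

Thus every neighbour of a module in $\mathcal X$ in the Auslander-Reiten quiver is projective or lies in $\mathcal X$. The neighbours of an indecomposable projective module lie in a single $\tau$-orbit. Therefore a component which meets $\mathcal X$ consists of projective modules and modules in $\mathcal X$.

Let $\nu_B$ be the Nakayama functor of $B$, so that $\Se=\nu_B\Omega$. If $\rho^p=1$, then $X\simeq\nu_B^p\Omega^{p(d+1)}X$ for all $X\in\ind N$. Since $\nu_B$ preserves lengths, the modules in $\mathcal X$ have bounded length. A ring-indecomposable algebra with a component of bounded length is representation-finite by Auslander's theorem \cite[VI.1.4]{ARS}.
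\end{proof}

Theorem \ref{balance} also turns the mixed cluster tilting modules constructed in \cite{CIM1} into ordinary ones under a purely numerical hypothesis. Compare \cite[Corollary 4.10]{CIM1}, which treats the case where no syzygies need to be taken.

\begin{corollary}\label{numerical}
Let $A$ be a basic ring-indecomposable non-simple $n$-representation-finite algebra with basic $n$-cluster tilting module $A\oplus N$. Then $T(A)$ has a mixed cluster tilting module of order $d=n+|A|/|N|$. If $|N|$ divides $|A|$, then $T(A)$ has a $d$-cluster tilting module.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1]{CIM1}, the module $T(A)\oplus N$ is mixed cluster tilting with $\ell_X=n+t_X$, where $t_X$ is the least $t\ge0$ such that $\nu^t\tau_nX$ is not a projective $A$-module. Each indecomposable projective non-injective $A$-module $P$ equals $\tau_nX$ for a unique $X\in\ind N$, see \cite[Proposition 4.2]{CIM1}. The resulting chains $P,\nu P,\dots,\nu^{t_X-1}P$ are disjoint, and they contain every indecomposable projective module which is not $\nu$-periodic. No indecomposable projective module is $\nu$-periodic, by Lemma \ref{positive} and the fact that $A$ is twisted fractionally Calabi-Yau \cite{HI}. Hence $\sum_Xt_X=|A|$. The last assertion follows from Theorem \ref{balance}.
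\end{proof}

\begin{example}
For the linearly oriented quiver of type $A_3$ we get $d=1+\frac33=2$. So the algebra of global dimension $4$ and dominant dimension $2$ in \cite[Example 4.6]{CIM1} is derived equivalent to a higher Auslander algebra of global dimension $3$.

If $Q$ is a symmetrically oriented quiver of type $A_5$, then $KQ\otimes_KKQ$ is $2$-representation-finite with $|N|=50$, see \cite{HI}. This gives a representation-infinite symmetric algebra with a mixed cluster tilting module of order $\frac52$.
\end{example}

\section{Mixed cluster tilting and Hochschild cohomology}
In this section, $A$ is a ring-indecomposable algebra of finite global dimension. Let $\GG(A)$ be the group, under $\otimes$, of isomorphism classes of the objects $\omega^k[i]$ of $\Db(\mod A^e)$ with $k,i\in\Z$.

\begin{theorem}\label{obstruction}
Assume that $T(A)$ has a mixed cluster tilting module of order $d>1$.
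\begin{enumerate}[\rm(1)]
\item The rule $\omega^k[i]\mapsto i-k$ defines a homomorphism $\deg:\GG(A)\to\Q/(d+1)\Z$.
\item For $1\le j\le r$, let $\theta_j:A\to G_j$ be a morphism with $G_j\in\GG(A)$, and let $t_j<d$ be a rational number representing $\deg G_j$. If $\theta_1\cdots\theta_r\ne0$, then $t_1+\dots+t_r\le d$.
\end{enumerate}
\end{theorem}

We will lift the classes $\theta_j$ to a dg category $L$ whose global dimension, measured in corrected degrees, is at most $d+1$. The inequalities $t_j<d$ make the lifting possible, and the bound on the global dimension makes long products vanish.

\subsection{Passing to the derived category}
Let $B=T(A)$, and let $M=B\oplus N$ be mixed cluster tilting of order $d>1$ with phase function $\phi$. By Theorem \ref{balance}, we may assume that $\phi$ takes values in $[0,1)$.

Since $B$ is symmetric, we have $\Se=[-1]$, and so $Y[n]\simeq\rho Y[n+\ell_Y+1]$ for $Y\in\ind N$. By condition (a), rewriting $\uHom_B(X,Y[n])$ in this way adds $d+1$ to its corrected degree $e$. Since $\rho$ is bijective, the process can also be reversed. If the space is non-zero, then (b) shows that $e+(d+1)\Z$ does not meet the open interval $(0,d)$. In other words, for $X,Y\in\ind N$,
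\begin{equation}\label{bands}
\uHom_B(X,Y[n])\ne0\quad\Longrightarrow\quad n+\phi(Y)-\phi(X)\in[-1,0]+(d+1)\Z.
\end{equation}
As $d>1$, this gives $\Ext^1_B(X,X)=0$. By Lemma \ref{gradable}, we can fix a grading on each $X\in\ind N$.

We identify $\umod^\Z B$ with $\TT=\Db(\mod A)$, and write $F=\nu[1]$ for the degree shift. Thus $\uHom_B(X,Y)=\bigoplus_{k\in\Z}\TT(X,F^kY)$ for graded modules $X,Y$. Put
\[\NN=\{F^kX\mid X\in\ind N,\ k\in\Z\}\quad\text{and}\quad\phi(F^kX)=\phi(X).\]
For $s\in\Q$, let $\NN_s$ be the family of objects $X[n]$ with $X\in\NN$ and $\phi(X)+n\in[s,s+1)$. The notation $X[n]\in\NN_s$ always refers to such a pair $(X,n)$. By Theorem \ref{balance}(1), these objects are pairwise non-isomorphic, and they are the degree shifts of the indecomposable summands of $N_s$.

An \emph{$\NN_s$-resolution of length at most $g$} of $Z\in\TT$ is a sequence of triangles $Z_{i+1}\to E_i\to Z_i\to Z_{i+1}[1]$ for $0\le i\le g$, where $Z_0=Z$, $Z_{g+1}=0$, and $E_i\to Z_i$ is a right $(\add\NN_s)$-approximation.

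\begin{lemma}\label{cover}
The following hold for each $s\in\Q$.
\begin{enumerate}[\rm(1)]
\item If $X,Y\in\NN$ and $\TT(X,Y[n])\ne0$, then $n+\phi(Y)-\phi(X)\in[-1,0]+(d+1)\Z$.
\item Every object of $\TT$ has an $\NN_s$-resolution of finite length.
\item For $Y[n]\in\NN_s$, there is a triangle $Z\to E\to Y[n]\to Z[1]$ such that $E\to Y[n]$ is right almost split in $\add\NN_s$ and $Z$ has an $\NN_s$-resolution of length at most $\lfloor\phi(Y)+n-s+d\rfloor-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{bands}. The algebra $\Gamma=\End_B(M_s)$ is graded, and it has finite global dimension by Theorem \ref{balance}. For a graded $B$-module $Z$, the minimal graded projective resolution of $\Hom_B(M_s,Z)$ comes from a finite complex of graded $B$-modules in $\add\{M_s(k)\mid k\in\Z\}$. This complex resolves $Z$, because $B\in\add M_s$. Breaking it into short exact sequences gives (2).

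For (3), apply the same argument to the simple top of $\Hom_B(M_s,Y[n])$. By Proposition \ref{CIM facts} and Theorem \ref{balance}(2), it has projective dimension $\ell+1$, where $\ell=\lfloor\phi(Y)+n-s+d\rfloor$. Since $Y[n]$ is not projective, we obtain an exact sequence
\[0\to E_{\ell+1}\to\dots\to E_1\to Y[n]\to0.\]
Take $E=E_1$, and let $Z$ be the kernel of $E_1\to Y[n]$.
\end{proof}

\subsection{A truncated dg category}
For a complex $V$ and $a\in\Q$, let $V^{\le a}$ be the subcomplex
\[\cdots\to V^{\lfloor a\rfloor-2}\to V^{\lfloor a\rfloor-1}\to\operatorname{Ker}\partial^{\lfloor a\rfloor}\to0.\]
Any chain map $U\otimes_KV\to W$ sends $U^{\le a}\otimes_KV^{\le b}$ into $W^{\le a+b}$.

Let $\PP$ be the dg category of bounded complexes of projective $A$-modules, so that $H^0\PP\simeq\TT$. We regard $\NN$ as a set of objects of $\PP$, and define a dg category $L$ with object set $\NN$ by
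\[L(X,Y)=\PP(X,Y)^{\le\phi(X)-\phi(Y)}.\]
Since $\phi$ takes values in $[0,1)$, it is concentrated in non-positive degrees. By Lemma \ref{cover}(1), $H^0L$ is the full subcategory of $\TT$ on $\NN$. Its radical is nilpotent, because that of $\underline{\End}_B(N)$ is. For $X\in\NN$, let $P_X=L(-,X)$, and let $S_X$ be the simple right $L$-module with value $K$ at $X$ and zero elsewhere. For $Z\in\PP$ and $s\in\Q$, we define a right dg $L$-module $h^s_Z$ by
\[h^s_Z(X)=\PP(X,Z)^{\le\phi(X)-s}.\]

\begin{lemma}\label{h modules}
\begin{enumerate}[\rm(1)]
\item If $Y[n]\in\NN_s$, then the inclusion $P_Y[n]\subset h^s_{Y[n]}$ is a quasi-isomorphism.
\item A short exact sequence $0\to Z'\to E\to Z\to0$ of complexes in $\PP$ induces an exact sequence of dg $L$-modules
\[0\to h^s_{Z'}\to h^s_E\to h^s_Z\to Q\to0.\]
For $X[n]\in\NN_s$, the complex $Q(X)$ is the cokernel of $\TT(X[n],E)\to\TT(X[n],Z)$, placed in degree $-n$.
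\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cohomology of the quotient at $X$ consists of the spaces $\TT(X,Y[n+q])$ with $0<n+q+\phi(Y)-\phi(X)\le n+\phi(Y)-s$. The last number is less than $1$, so these spaces vanish by Lemma \ref{cover}(1).

(2) The sequence splits in each degree, so $\PP(X,-)$ is exact on it. After truncation in degree $\lfloor\phi(X)-s\rfloor=-n$, only surjectivity in that degree can fail. Since coboundaries lift, the cokernel on cocycles equals the cokernel on cohomology.
\end{proof}

Every triangle in $\TT$ is isomorphic to one given by a short exact sequence as in (2). For the triangles in an $\NN_s$-resolution we have $Q=0$.

\begin{lemma}\label{Ext bound}
If $X,Y\in\NN$ and $\Ext^m_L(S_Y,S_X)\ne0$, then $0\le m+\phi(X)-\phi(Y)\le d+1$.
\end{lemma}

\begin{proof}
Take any $s\in\Q$. Choose $n,n'$ such that $Y[n],X[n']\in\NN_s$, and put $\ell=\lfloor\phi(Y)+n-s+d\rfloor$. For the triangle in Lemma \ref{cover}(3) we have $Q=S_Y[n]$. By Lemma \ref{h modules}, the object $S_Y[n]$ of the derived category of $L$ is therefore a finite iterated extension of objects $P_U[j+i]$ with $U[j]\in\NN_s$ and $0\le i\le\ell+1$. Such an object has a non-zero morphism to $S_X[m+n]$ only if $U=X$, $j=n'$ and $j+i=m+n$. Hence
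\[n'\le m+n\le n'+\ell+1.\]
For $s=\phi(Y)$ we have $n=0$, and so $m\ge n'\ge\phi(Y)-\phi(X)$. For $s=\phi(X)$ we have $n'=0$, and so $m\le\ell+1-n\le\phi(Y)-\phi(X)+d+1$.
\end{proof}

A dg $L$-bimodule $W$ consists of complexes $W(X,Y)$, contravariant in $X$ and covariant in $Y$. Its Hochschild cohomology $\HH^*(L,W)$ is the cohomology of the product total complex with components
\[\Hom_K\bigl(L(X_{n-1},X_n)\otimes_K\dots\otimes_KL(X_0,X_1),\,W(X_0,X_n)\bigr)[-n].\]
It is invariant under quasi-isomorphisms of bimodules, and short exact sequences of bimodules induce long exact sequences.

\begin{lemma}\label{HH vanishing}
Suppose that $H^qW(X,Y)=0$ whenever $-d-1\le q+\phi(Y)-\phi(X)\le0$. Then $\HH^0(L,W)=0$.
\end{lemma}

\begin{proof}
We first show that $\HH^n(L,H^{-n}W)=0$ for $n\ge0$. The $H^0L$-bimodule $H^{-n}W$ has a finite filtration whose factors $V$ are annihilated by the radical on both sides. For such a factor,
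\[\HH^n(L,V)=\prod_{X,Y\in\NN}\Ext^n_L(S_Y,S_X\otimes_KV(X,Y)).\]
Here $S_X\otimes_KV(X,Y)$ is a direct summand of a product of copies of $S_X$. By the hypothesis and Lemma \ref{Ext bound}, either $V(X,Y)=0$ or $\Ext^n_L(S_Y,S_X)=0$. So the product vanishes.

Since $L$ is non-positively graded, $W_n=W/W^{\le-n-1}$ is a dg bimodule for each $n\ge-1$. The bimodule $W_{-1}$ is quasi-isomorphic to one concentrated in positive degrees, so $\HH^0(L,W_{-1})=0$. The kernel of $W_n\to W_{n-1}$ is quasi-isomorphic to $(H^{-n}W)[n]$, whose $\HH^0$ vanishes by the first paragraph. Thus $\HH^0(L,W_n)=0$ for all $n$, and the maps $\HH^{-1}(L,W_n)\to\HH^{-1}(L,W_{n-1})$ are surjective. The Hochschild complex of $W$ is the inverse limit of those of the $W_n$, with surjective transition maps. The Milnor exact sequence now gives $\HH^0(L,W)=0$.
\end{proof}

\subsection{Vanishing of products}
We represent objects of $\Db(\mod A^e)$ by bounded complexes of bimodules which are projective on each side. This class contains $A$ and is closed under $\otimes_A$. For such a complex $G$, define a dg $L$-bimodule by
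\[W_G(X,Y)=\PP(X,Y\otimes_AG).\]
The functor $G\mapsto W_G$ preserves quasi-isomorphisms, so $\HH^0(L,W_G)$ is a functor of $G\in\Db(\mod A^e)$. The identity morphisms form a class $1\in\HH^0(L,W_A)$, and we obtain maps
\[\chi:\Hom_{\Db(\mod A^e)}(A,G)\to\HH^0(L,W_G),\qquad\theta\mapsto\theta_*(1).\]
The pairings
\begin{equation}\label{pairing}
W_G(Y,Z)\otimes_KW_{G'}(X,Y)\to W_{G\otimes_AG'}(X,Z),\qquad f\otimes f'\mapsto(f\otimes_A1_{G'})\circ f',
\end{equation}
form a bimodule map $W_G\otimes_LW_{G'}\to W_{G\otimes_AG'}$. They induce cup products, which are natural in $G$ and $G'$.

\begin{lemma}\label{chi}
The maps $\chi$ are bijective, and $\chi(\theta\theta')=\chi(\theta)\cup\chi(\theta')$.
\end{lemma}

\begin{proof}
Represent $\theta$ and $\theta'$ by roofs of chain maps. The formula then follows from the naturality of the cup product and $1\cup1=1$.

We have $W_G(X,Y)=\Hom^\bullet_{A^e}(\PP(Y,A)\otimes_KX,G)$. So the Hochschild complex of $W_G$ is $\Hom^\bullet_{A^e}(R,G)$, where $R$ is the bar construction
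\[R=\bigoplus_{n,\,X_0,\dots,X_n}\PP(X_n,A)\otimes_KL(X_{n-1},X_n)\otimes_K\dots\otimes_KL(X_0,X_1)\otimes_KX_0[n].\]
The filtration by $n$ shows that $R$ is a homotopically projective complex of (possibly infinite dimensional) $A^e$-modules. The class $1$ is the evaluation map $R\to A$, and $\chi$ is composition with this map. It remains to show that $R\to A$ is a quasi-isomorphism.

Let $\Phi$ be the functor from dg $L$-modules to complexes of $A$-modules given by the same bar construction, with $\PP(-,A)$ replaced by an arbitrary dg module. It is the derived tensor product with the inclusion $L\subset\PP$. It is exact, preserves quasi-isomorphisms and commutes with directed unions. For $Z\in\PP$, consider the natural evaluation map $\Phi(h^s_Z)\to Z$. It is a quasi-isomorphism for $Z\in\add\NN_s$ by Lemma \ref{h modules}(1), since $\Phi(P_Y)\to Y$ is one. By Lemma \ref{h modules}(2) and induction on the length of an $\NN_s$-resolution, it is a quasi-isomorphism for every $Z$. Finally, $\PP(-,A)$ is the union of the modules $h^s_A$ as $s\to-\infty$. Hence $R=\Phi(\PP(-,A))\to A$ is a quasi-isomorphism.
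\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
(1) Suppose that $\omega^k[i]\simeq A$, and take $X\in\NN$. Then $X\simeq F^kX[i-k]$. Apply Lemma \ref{cover}(1) to this isomorphism and to its inverse. It shows that both $i-k$ and $k-i$ lie in $[-1,0]+(d+1)\Z$. As $d+1>2$, we get $i-k\in(d+1)\Z$.

(2) For $t\in\Q$, define a dg sub-bimodule of $W_G$ by
\[W^t_G(X,Y)=W_G(X,Y)^{\le\phi(X)-\phi(Y)-t}.\]
The pairing \eqref{pairing} restricts to a map $W^t_G\otimes_LW^{t'}_{G'}\to W^{t+t'}_{G\otimes_AG'}$.

(i) Let $G\simeq\omega^k[i]$, and let $t<d$ represent $\deg G$. We claim that $\HH^0(L,W^t_G)\to\HH^0(L,W_G)$ is surjective. We have $H^qW_G(X,Y)\simeq\TT(X,F^kY[q+i-k])$. By Lemma \ref{cover}(1), this vanishes unless
\[q+\phi(Y)-\phi(X)+t\in[-1,0]+(d+1)\Z.\]
The cohomology of $W_G/W_G^t$ is the part where this number is positive, and hence at least $d$. There we have $q+\phi(Y)-\phi(X)\ge d-t>0$. So $\HH^0(L,W_G/W_G^t)=0$ by Lemma \ref{HH vanishing}, which proves the claim.

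(ii) Put $\theta=\theta_1\cdots\theta_r$, $G=G_1\otimes\dots\otimes G_r$ and $t=t_1+\dots+t_r$. We show that $\theta\ne0$ implies $t\le d+1$. By (i), each $\chi(\theta_j)$ lifts to $\HH^0(L,W^{t_j}_{G_j})$. By Lemma \ref{chi}, the cup product of these lifts is a class in $\HH^0(L,W^t_G)$ with non-zero image $\chi(\theta)$. But $H^qW^t_G(X,Y)$ vanishes unless $q+\phi(Y)-\phi(X)\le-t$. If $t>d+1$, then Lemma \ref{HH vanishing} gives $\HH^0(L,W^t_G)=0$, a contradiction.

(iii) By Lemma \ref{Frobenius}, there is $\theta':A\to G^{-1}\otimes\omega^2$ with $\theta\theta'\ne0$. Let $t'\in[-1,d)$ represent the degree of its target. Then $t+t'\in-2+(d+1)\Z$. Applying (ii) to $\theta_1,\dots,\theta_r,\theta'$ gives $t+t'\le d+1<2d$. Hence $t+t'\le d-1$, and $t\le d$.
\end{proof}

\section{Mixed cluster tilting for trivial extensions of tensor products}
Recall that $H_a=KA_{a-1}$ for $a\ge3$. This algebra is $\frac{a-2}{a}$-Calabi-Yau, and $C\otimes_KH_a$ is the algebra of triangular matrices of size $a-1$ over $C$. Tensor products of fractionally Calabi-Yau algebras of finite global dimension again have these two properties. So every algebra in the following theorem satisfies the hypothesis of \cite[Question 4.9]{CIM1}.

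\begin{theorem}\label{main}
\begin{enumerate}[\rm(1)]
\item Let $C$ be a ring-indecomposable non-simple $\frac m\ell$-Calabi-Yau algebra of finite global dimension. If $a>m+2\ell$ is coprime to $\ell$, then $T(C\otimes_KH_a)$ has no mixed cluster tilting module.
\item Let $A=H_{a_1}\otimes_K\dots\otimes_KH_{a_r}$, where $r\ge2$ and $3\le a_1<\dots<a_r$ are pairwise coprime. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $T(A)$ has a mixed cluster tilting module.
\item $T(A)$ is representation-finite.
\item $(a_1,\dots,a_r)$ is $(3,4)$ or $(3,5)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

To apply Theorem \ref{obstruction} we need a long non-zero product. In characteristic zero, the next lemma reflects the relation between the Hochschild cohomology of matrix factorisations of $z^a$ and the Jacobian ring $K[z]/(z^{a-1})$, see \cite{Dy,BFK}. We give a direct proof for all characteristics.

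\begin{lemma}\label{class x}
Let $H=H_a$ and $\Theta=\omega_H^{-1}[1]$. Then $\Theta^a\simeq H[2]$, and there is a morphism $x:H\to\Theta$ in $\Db(\mod H^e)$ with $x^{a-2}\ne0$.
\end{lemma}

\begin{proof}
Let $R=K[z]/(z^a)$ with $\deg z=1$, and let $V_i=R/(z^i)$ for $1\le i<a$. Then $V=\bigoplus_iV_i$ is a tilting object of $\umod^\Z R$, see \cite{Y}. Its endomorphism algebra is $H$, with arrows given by the surjections $\alpha_i:V_{i+1}\to V_i$. A complete resolution of $V_i$ is
\[T_i=(\cdots\to R(-i)\xrightarrow{z^i}R\xrightarrow{z^{a-i}}R(a-i)\xrightarrow{z^i}R(a)\to\cdots),\]
where $R$ sits in cohomological degree $0$. We lift $\alpha_i$ to the chain map $T_{i+1}\to T_i$ which is the identity in even degrees and multiplication by $z$ in odd degrees. Thus $H$ acts on $T=\bigoplus_iT_i$.

In what follows, $\Hom^\bullet$ is formed with maps of internal degree zero. Consider the complexes of $H$-bimodules $G_k=\Hom^\bullet(T,T(k))$. Under the equivalence $\umod^\Z R\simeq\Db(\mod H)$ given by $\Hom^\bullet(T,-)$, the shift $(k)$ corresponds to $-\otimes^{\mathbf L}_HG_k$. Composition induces isomorphisms $G_k\otimes G_l\simeq G_{k+l}$. Moreover $G_0\simeq H$, and $T(a)=T[2]$ gives $G_a\simeq H[2]$. Since $\tau V_i=V_i(-1)$, the invertible complex $G_1\otimes\omega_H[-1]$ fixes each indecomposable projective $H$-module. So it is given by an automorphism of $H$ fixing the vertices. The quiver is a tree, so this automorphism is inner. Hence $G_1\simeq\Theta$.

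Multiplication by $z$ commutes with the action of $H$ and defines $x:H\to G_1$. The power $x^{a-2}$ is given by multiplication by $z^{a-2}$. The projections $\pi_i:T_i\to V_i$ induce a quasi-isomorphism of bimodule complexes $G_{a-2}\to\Hom^\bullet(T,V(a-2))$. Put $E_{ji}=\Hom^\bullet(T_j,V_i(a-2))$. Then
\[E_{ji}^{-2}=(V_i)_{-2}=0,\qquad E_{ji}^{-1}=(V_i)_{j-2},\qquad E^0_{ji}=(V_i)_{a-2}.\]

Suppose that $x^{a-2}=0$. Use the standard two-term projective bimodule resolution of the path algebra $H$. A null-homotopy provides elements $h_i\in E_{ii}^{-1}$ such that $\partial h_i=z^{a-2}\pi_i$ and each $h_i\alpha_i-\alpha_ih_{i+1}$ is a coboundary in $E_{i+1,i}$. Since $E^{-2}_{i+1,i}=0$, the latter says that
\[zh_i=\alpha_i(h_{i+1})\quad\text{in }(V_i)_{i-1}.\]
The map $\alpha_i:(V_{i+1})_{i-1}\to(V_i)_{i-1}$ is bijective, and $h_1\in(V_1)_{-1}=0$. So $h_i=0$ for all $i$ by induction. This is a contradiction, because $\partial h_{a-1}=z^{a-2}$ is non-zero in $V_{a-1}$.
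\end{proof}

\begin{example}\label{type A}
Let $n\ge2$, and suppose that $T(KA_n)$ has a $d$-cluster tilting module for an integer $d\ge2$. By Theorem \ref{obstruction}(1), $d+1$ divides $2n$. We have $\deg\Theta=2$ and $x^{n-1}\ne0$. If $d>2$, then Theorem \ref{obstruction}(2) gives $2(n-1)\le d$, so $d=2n-1$. If $d=2$, then $3$ divides $n$, and $\deg\Theta^2$ is represented by $1$. So $(x^2)^3=0$, which forces $n\in\{3,6\}$. By \cite{DK}, all of these remaining pairs $(n,d)$ occur.
\end{example}

The role of coprimality is that the Serre functor of each tensor factor becomes, up to shift, a power of the Serre functor of the product.

\begin{lemma}\label{two factors}
Let $A=C\otimes_KC'$, where $C$ and $C'$ are ring-indecomposable of finite global dimension, $C$ is $\frac m\ell$-Calabi-Yau, $C'$ is $\frac{m'}{\ell'}$-Calabi-Yau, and $\gcd(\ell,\ell')=1$. Assume that $T(A)$ has a mixed cluster tilting module of order $d\ge2$.
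\begin{enumerate}[\rm(1)]
\item The bimodules $\omega_C\otimes_KC'$ and $C\otimes_K\omega_{C'}$ lie in $\GG(A)$. There is a unique $u\in[0,1]$ such that their degrees are represented by $u-1$ and $-u$, respectively.
\item If $C'=H_a$, then either $u\ge\frac12$ and $d+1=a(1+u)-2$, or $u=1$, $d=2$ and $a\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k$ with $k-1\in\ell\Z$ and $k\in\ell'\Z$. Then $\omega_A^k=\omega_C^k\otimes_K\omega_{C'}^k$ is a shift of $\omega_C\otimes_KC'$. So this bimodule lies in $\GG(A)$, and by symmetry so does the other. Let $t,t'\in[-1,d)$ represent their degrees. Their tensor product is $\omega_A$, so $t+t'$ is $-1$ or $d$.

There is a non-zero bimodule map $C\to DC$, for instance the composite
\[C\to C/\operatorname{rad}C\simeq D(C/\operatorname{rad}C)\to DC.\]
By Lemma \ref{Frobenius}, there are thus two morphisms $C\to\omega_C$ with non-zero product. The same holds for $C'$. They induce two morphisms $A\to\omega_C\otimes_KC'$ and two morphisms $A\to C\otimes_K\omega_{C'}$. The product of all four is non-zero by the K\"unneth formula. Theorem \ref{obstruction} gives $2t+2t'\le d$, and therefore $t+t'=-1$. Put $u=-t'$.

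(2) Lemma \ref{class x} gives a morphism $x:A\to C\otimes_K\Theta$ with $x^{a-2}\ne0$. The degree of its target is represented by $1+u$. Since $\Theta^a\simeq H_a[2]$, we have
\[a(1+u)-2=p(d+1)\]
for an integer $p$, and $p\ge1$ because $a\ge3$.

Assume first that $1+u<d$. Then Theorem \ref{obstruction} gives $(a-2)(1+u)\le d$, which can be rewritten as $(p-1)(d+1)\le2u-1$. Hence $p=1$ and $u\ge\frac12$.

Otherwise $d=2$ and $u=1$. Then the degree of the target of $x^2$ is represented by $1$. Theorem \ref{obstruction} gives $(x^2)^3=0$, so $a\le7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{positive}, we have $m\ge1$ and $\ell\ge2$. The algebra $A=C\otimes_KH_a$ has Calabi-Yau dimension $\frac m\ell+1-\frac2a>1$. So $T(A)$ is representation-infinite by \eqref{rep infinite}. Suppose that it has a mixed cluster tilting module of order $d$. Then $d\ge2$ by Theorem \ref{small order}, and we can take $u$ as in Lemma \ref{two factors}. Comparing degrees in $\omega_C^\ell\otimes_KH_a\simeq A[m]$ shows that $m+\ell(1-u)$ is a positive integer multiple of $d+1$.

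In the first case of Lemma \ref{two factors}(2), we get
\[\tfrac32a-2\le d+1\le m+\tfrac12\ell,\]
which contradicts $a>m+2\ell$. In the second case, $m$ is a positive multiple of $3$. Then $a>m+2\ell\ge7$, which is again a contradiction.

(2) The Calabi-Yau dimension of $A$ is $\sum_j(1-2/a_j)$. It is less than $1$ only for $(3,4)$ and $(3,5)$, so (ii) implies (iii) by \eqref{rep infinite}. In these two cases, $A$ is derived equivalent to a path algebra of type $E_6$ or $E_8$, see \cite{L}. So (iii) implies (ii). If (ii) holds, then an additive generator of $\mod T(A)$ is mixed cluster tilting with all $\ell_X=1$, which gives (i).

Finally, suppose that (i) holds and (ii) fails. By Theorem \ref{small order}, the order satisfies $d\ge2$. Apply Lemma \ref{two factors} with $C'=H_{a_j}$ for $j=1,2$, taking for $C$ the product of the other factors. We obtain numbers $u_1,u_2\in[\frac12,1]$, and $u_j=\frac12$ is only possible if $d+1=\frac32a_j-2$.

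The sum $u_1+u_2$ is congruent modulo $(d+1)\Z$ to a number in $[0,1]$. For $r=2$ this holds because $\deg\omega_A=-1$. For $r\ge3$ it is Lemma \ref{two factors}(1) with $C'=H_{a_1}\otimes_KH_{a_2}$. Since $1\le u_1+u_2\le2$ and $d+1\ge3$, we conclude that $u_1+u_2=1$. Hence $u_1=u_2=\frac12$ and $a_1=a_2$, a contradiction.
\end{proof}

\begin{example}
The algebra $A=H_3\otimes_KH_7=KA_2\otimes_KKA_6$ is given by the quiver
\[\begin{tikzcd}[row sep=small]
\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\bullet\ar[d]\\
\bullet\ar[r]&\bullet\ar[r]&\bullet\ar[r]&\bullet\ar[r]&\bullet\ar[r]&\bullet
\end{tikzcd}\]
with all squares commutative. It is the incidence algebra of a distributive lattice, has global dimension $2$, and is $\frac{22}{21}$-Calabi-Yau. Its trivial extension is a symmetric algebra of dimension $126$, which is periodic by \cite{CDIM}. By Theorem \ref{main}(2), no generator of $\mod T(A)$ has a dominant Auslander-regular endomorphism algebra.
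\end{example}

\begin{remark}\label{divisible}
Let $C$ be as in Theorem \ref{main}(1), but assume that $\ell$ divides $a$. Then the replicated algebra $C^{(a-2)}$ is higher representation-finite by \cite{CIM2}. So its trivial extension has a mixed cluster tilting module by \cite[Theorem 4.1]{CIM1}. The algebra $C^{(a-2)}$ is derived equivalent to $C\otimes_KH_a$ by \cite{L}, so their trivial extensions have triangle equivalent stable categories by \cite{R}. Hence $T(C\otimes_KH_a)$ has a mixed cluster tilting module. Thus, for every such $C$, both answers occur for infinitely many $a$.
\end{remark}

Theorem \ref{obstruction} is a necessary condition, and we do not claim that it is sufficient. Our results leave the following case open.

\begin{problem}
Let $C$ be as in Theorem \ref{main}(1). For which $a$ with $1<\gcd(a,\ell)<\ell$ does $T(C\otimes_KH_a)$ have a mixed cluster tilting module?
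\end{problem}

\end{document}
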